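\documentclass[amsmath,amssymb,10pt]{revtex4}

\begin{document}
\title{Exact and permanent suppression of association in atomic-molecular condensates\\ with Feshbach resonance management}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conversion of an atomic condensate into molecules under a sinusoidally modulated scattering length is studied in the unaveraged mean-field equations.
For every modulation frequency, slow or rapid, we prove that there are infinitely many amplitudes at which the molecular field vanishes exactly after each period.
These amplitudes, the residual molecular fraction and the conditions for nonlinear stability are found explicitly in the large-amplitude limit.
Stability can be reached at any frequency by adjusting the mean scattering length.
For rapid modulations away from phase matching, we obtain a bound on the molecular fraction which holds for all times, is uniform in the amplitude and needs no tuning.
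At phase matching the averaged suppression condition fails at long times: the first Bessel zero leads to almost complete association, while an amplitude shifted by a term of order $\omega^{-2}$ gives stable suppression.
\end{abstract}

\maketitle

\section{Introduction}
Periodic modulation of the parameters is a standard way to control the exchange of population between coupled modes.
The basic example is the coherent destruction of tunneling~\cite{Grossmann}, which at large amplitudes is a destructive interference of successive level crossings~\cite{Kayanuma,Ivakhnenko}.
For nonlinear systems with a linear coupling, this effect has been studied by averaging and by simulations~\cite{Luo}, also with a modulated interaction~\cite{Gong}, and the interference of crossings was considered in~\cite{Li}.

For the quadratic coupling of an atomic-molecular Bose-Einstein condensate (BEC), the problem was posed by Abdullaev, \"Ogren and Yuldashev~\cite{AOY}.
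They averaged over a strong and rapid modulation of the scattering length and found that the conversion term is multiplied by $J_0(G\rho^2)$.
Here $\rho^2$ is the atomic fraction and $G$ is proportional to the ratio of the amplitude to the frequency $\omega$.
Association is then suppressed at the zeros of the Bessel function.
The method was later extended to solitons~\cite{AYO}.
It applies for $\omega\to\infty$, at fixed $G$ and on a bounded time interval.
Recently Liu \textit{et al.}~\cite{Liu} observed suppressed atom loss in a cesium BEC with a modulated detuning, and explained it by zeros of Bessel functions of noninteger order, obtained to second order in the coupling.
These treatments leave open whether the nonlinear equations admit exact suppression, whether it is stable, and how long it lasts.

Here we answer these questions for the continuous waves (CW) considered in~\cite{AOY}, and we also keep the elastic collisions of molecules that were neglected there.
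The main result is that exact and stable suppression is possible at any frequency.
All results are analytical.

The paper is arranged as follows.
In section~\ref{sec:model} the model is reduced to one complex equation.
Section~\ref{sec:map} gives the evolution over one period for large amplitudes, with an error estimate.
We find the amplitudes for exact suppression in section~\ref{sec:exact} and study their stability in section~\ref{sec:stab}.
The all-time bound for rapid modulations is derived in section~\ref{sec:rapid}, and phase matching is treated in section~\ref{sec:pm}.
Section~\ref{sec:concl} summarizes the results.

\section{The model}\label{sec:model}
In the dimensionless variables of~\cite{AOY}, the uniform atomic and molecular fields $u,v$ obey
\begin{eqnarray}\label{model}
iu_z+\left(\gamma(z)|u|^2+\gamma_{am}|v|^2\right)u+u^*v&=&0,\nonumber\\
iv_z+\left(q+\gamma_{am}|u|^2+\gamma_{mm}|v|^2\right)v+\frac{u^2}{2}&=&0,
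\end{eqnarray}
where $z$ is the time and $\gamma=\gamma_0+\gamma_1\cos\omega z$ with $\gamma_1>0$.
The model of~\cite{AOY} has $\gamma_{am}=\gamma_{mm}=0$.
In optics, $u$ and $v$ are the fundamental and second harmonics.
The total intensity $I=|u|^2+2|v|^2$ is conserved.

We put $\phi=\arg u$, $b=ve^{-2i\phi}/\sqrt I$ and $w=|b|^2$, so that $2w$ is the molecular fraction.
Using $\phi_z=\gamma|u|^2+\gamma_{am}|v|^2+\sqrt I\,\mathrm{Re}\,b$, we obtain
\begin{equation}\label{b}
b'=i\left[\delta+\nu|b|^2-G\cos\tau\,(1-2|b|^2)\right]b+i\epsilon\left(\frac12-2|b|^2-b^2\right).
\end{equation}
The prime denotes the derivative with respect to $\tau=\omega z$, and
\begin{gather}
G=\frac{2\gamma_1I}{\omega},\qquad \epsilon=\frac{\sqrt I}{\omega},\qquad \delta=\epsilon\Delta,\qquad \nu=\epsilon\Lambda,\nonumber\\
\Delta=\frac{q+(\gamma_{am}-2\gamma_0)I}{\sqrt I},\qquad \Lambda=(4\gamma_0-4\gamma_{am}+\gamma_{mm})\sqrt I .
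\end{gather}
The circle $w=1/2$ is invariant, so $u$ never vanishes if $u(0)\neq0$, and the reduction is exact.

Equation~(\ref{b}) has the Hamiltonian form $b'=X_H\equiv i\,\partial H/\partial b^*$, with
\begin{equation}\label{H}
H=\delta w+\frac{\nu}{2}w^2-G\cos\tau\,(w-w^2)+\epsilon(1-2w)\,\mathrm{Re}\,b .
\end{equation}
Hence the period map $P:b(0)\mapsto b(2\pi)$ is analytic and preserves area.
We speak of \emph{exact suppression} when $P(0)=0$, i.e., when a purely atomic condensate is again purely atomic after every period.
Stability will mean Lyapunov stability of this fixed point.

If $b(\tau)$ solves Eq.~(\ref{b}), so does $b^*(2\pi-\tau)$.
As usual for reversible systems~\cite{Lamb}, we compare the two solutions at $\tau=0$ and at $\tau=\pi$.
For $b(0)=0$, uniqueness gives
\begin{equation}\label{crit}
P(0)=0\quad\Longleftrightarrow\quad \mathrm{Im}\,b(\pi)=0 ,
\end{equation}
and in that case $w(2\pi-\tau)=w(\tau)$.
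Exact suppression is therefore a single real condition.

We will use two forms of Moser's twist theorem for analytic area-preserving maps of a disc~\cite{Moser}.

(M1) Let a fixed point have multipliers $e^{\pm i\alpha}$ with real $\alpha$ and $e^{ik\alpha}\ne1$ for $k=1,\dots,4$.
Let its normal form be $\zeta\mapsto\zeta e^{i(\alpha+2N|\zeta|^2)}+O(|\zeta|^4)$ with $N\neq0$.
Then the point is stable.
Moreover, given a neighborhood of the point, all sufficiently close maps have an invariant curve in it which encloses a fixed smaller disc.

(M2) Let an analytic Hamiltonian $K$ have a closed orbit at which the derivative of the period with respect to the energy is nonzero.
Let $P=\mathrm{id}+2\pi\epsilon[X_K+o(1)]$ as $\epsilon\to0$, uniformly in a complex neighborhood of this orbit.
Then for small $\epsilon$ the map $P$ has an invariant closed curve, which tends to the orbit.

\section{Description of one period for large amplitudes}\label{sec:map}
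We now let $G\to\infty$ with $\epsilon,\delta,\nu$ bounded but not necessarily small.
We set
$$
h=G^{-1/2},\qquad E(\tau)=e^{i(G\sin\tau-\delta\tau)},\qquad b=hB=hC/E .
$$
Equation~(\ref{b}) becomes
\begin{equation}\label{C}
C'=\epsilon F'+2i\cos\tau\,|C|^2C+ih^2\nu|C|^2C-i\epsilon h\left(2E|C|^2+C^2/E\right),\qquad
F(\tau)=\frac{i}{2h}\int_0^\tau E\,ds .
\end{equation}
To control derivatives, we treat $C^*$ as an independent variable, which obeys Eq.~(\ref{C}) with $i\to-i$ and $C\leftrightarrow C^*$.
We write $G=G_*+g$ with real $G_*\to\infty$, and let $g,\epsilon,\delta,\nu$ and the initial data range over any fixed bounded complex set.
The estimates below are uniform on such sets.

The phase $G_*\sin\tau$ is stationary at $\tau=\pi/2$ and $3\pi/2$.
Van der Corput's lemma gives $F=O(1)$ on $[0,2\pi]$.
The stationary phase formula~\cite{Stein} gives $\epsilon F(\pi)=k_1+O(\epsilon h)$ and $\epsilon F(2\pi)=k_1+k_2+O(\epsilon h)$, where
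\begin{equation}\label{kicks}
k_1=i\kappa e^{i(G-\pi/4-\pi\delta/2)},\qquad k_2=i\kappa e^{-i(G-\pi/4+3\pi\delta/2)},\qquad \kappa=\epsilon\sqrt{\pi/2}.
\end{equation}
Let $\epsilon F_\infty$ be the step function which starts from zero and jumps by $k_1$ at $\pi/2$ and by $k_2$ at $3\pi/2$, and let $R=F-F_\infty$.
One integration by parts, from the nearest of the points $0,\pi,2\pi$, bounds $R$ by $O(h/|\cos\tau|)$. Thus
\begin{equation}\label{R}
R=O(1),\qquad R\cos\tau=O(h).
\end{equation}

The function $U=C-\epsilon R$ has the jumps $k_1,k_2$.
Between the jumps, and as long as $U$ stays bounded, Eqs.~(\ref{C}) and~(\ref{R}) give
$$
U'=2i\cos\tau\,|U|^2U+O(h).
$$
Let $C_\infty$ solve this equation without the error term, with the same initial value and jumps.
It is bounded, also for complex data, because $C_\infty C_\infty^*$ is constant between the jumps.
Gronwall's inequality gives $U-C_\infty=O(h)$ as long as this difference is less than one, and hence on all of $[0,2\pi]$ when $h$ is small. Therefore
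\begin{equation}\label{approx}
C(\tau)=C_\infty(\tau)+\epsilon R(\tau)+O(h).
\end{equation}

We introduce the twist $T_a(B)=Be^{ia|B|^2}$ and the translation $L_k(B)=B+k$.
In the variable $B$, Eq.~(\ref{approx}) at $\tau=2\pi$ reads
\begin{equation}\label{P}
P=P_\infty+O(h),\qquad P_\infty=e^{2\pi i\delta}\,T_2\circ L_{k_2}\circ T_{-4}\circ L_{k_1}\circ T_2 .
\end{equation}
Both maps are holomorphic in the data and the parameters.
By Cauchy's estimates, every derivative of the error is also $O(h)$.

The map $P_\infty$ is a conservative map of Ikeda type~\cite{Ikeda}, with twists of alternating sign.
Note that it is nonlinear although the molecular fraction is only $O(1/G)$.
The reason is that this small depletion is multiplied by $G$ in Eq.~(\ref{b}).

\section{Exact suppression at arbitrary frequency}\label{sec:exact}
For $b(0)=0$ we have $C_\infty(\pi)=k_1e^{-2i\kappa^2}$, and $b(\pi)=he^{i\pi\delta}C(\pi)$. Hence
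\begin{equation}\label{Q}
\frac{\mathrm{Im}\,b(\pi)}{h\kappa}=\cos\left(G-\frac\pi4+\frac{\pi\delta}{2}-\pi\epsilon^2\right)+O(h).
\end{equation}
The left side is holomorphic at $\epsilon=0$, because $b\equiv0$ there.
By the maximum principle the error is therefore uniform also for small $\epsilon$, and so is its derivative with respect to $G$.
For large $G$ there is consequently exactly one zero of~(\ref{Q}) near each zero of the cosine, and there are no other zeros.

Next we find the molecular fraction within the period.
On $[0,\pi]$ we have $C_\infty=\epsilon F_\infty e^{-2i\kappa^2(1-\sin\tau)}$, and $(1-\sin\tau)R=O(h)$ by Eq.~(\ref{R}).
So Eq.~(\ref{approx}) gives $|C|=\epsilon|F|+O(h)$.
At $\tau=\pi/2+ht$, the modulus $|F|$ tends to $\frac12|\int_{-\infty}^te^{-is^2/2}ds|$ for bounded $t$, while $R=O(1/|t|)$ for large $|t|$.
Thus $\max|F|^2\to\pi c_F/2$, where
$$
c_F=\max_t\frac1{2\pi}\left|\int_{-\infty}^te^{-is^2/2}ds\right|^2\approx1.37
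$$
is the first Fresnel maximum.
Together with the criterion~(\ref{crit}), this proves our main result.

\emph{Fix $I,\Delta,\Lambda$ and any $\omega_*>0$. There is an $n_0$ such that, for every $\omega\ge\omega_*$ and every $n\geq n_0$, exact suppression occurs at an amplitude}
\begin{equation}\label{Gn}
G_n=\left(n-\frac14\right)\pi-\frac{\pi\left[q+(\gamma_{am}-2\gamma_0)I\right]}{2\omega}+\frac{\pi I}{\omega^2}+O(n^{-1/2}).
\end{equation}
\emph{The error is uniform in $\omega$, and no other large amplitudes give exact suppression. For fixed $\omega$, $G=G_n$ and $v(0)=0$,}
\begin{equation}\label{residual}
\sup_{z\geq0}\frac{2|v(z)|^2}{I}=\frac{\pi c_F+o(1)}{2\gamma_1\omega},\qquad n\to\infty .
\end{equation}

The value~(\ref{residual}) is reached in the first half period for every large $G$, so no other choice of amplitudes can lower the constant.
The first term of Eq.~(\ref{Gn}) is the asymptotic form of the $n$th zero $j_n$ of $J_0$, i.e., the condition of~\cite{AOY}.
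The second term is a linear shift due to the detuning.
The third term comes from the depletion of the atoms, and it does not vanish as $n\to\infty$.

For rapid modulations the remaining branches $n<n_0$ exist as well.
Expanding Eq.~(\ref{b}) in $\epsilon$ at bounded $G$, we have
$$
\frac{\mathrm{Im}\,b(\pi)}{\epsilon}=\frac12\int_0^\pi\cos(G\sin s+\delta s)\,ds+O(\epsilon^2)
=\frac\pi2\left[J_0(G)-\frac{\pi\delta}{2}\mathbf H_0(G)\right]+O(\epsilon^2),
$$
where $\mathbf H_0$ is the Struve function.
The zeros of $J_0$ are simple.
For each $n\ge1$ and small $\epsilon$, the implicit function theorem gives an analytic branch of exact suppression,
\begin{equation}\label{Gn2}
G_n=j_n-\frac{\pi\delta\,\mathbf H_0(j_n)}{2J_1(j_n)}+O(\epsilon^2).
\end{equation}

A modulated detuning $q+q_1\cos\omega z$ can also be included.
Then $G=(2\gamma_1I-q_1)/\omega$, and the modulated term in Eq.~(\ref{b}) contains $1-2\chi|b|^2$ with $\chi=2\gamma_1I/(\omega G)$.
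At fixed $\chi$ the derivation of Eq.~(\ref{Gn}) is the same, with $T_a\to T_{\chi a}$, so its third term is multiplied by $\chi$.
For $\chi=0$ the exact amplitudes approach the large zeros of $J_{-\delta}$, which form one of the perturbative families of~\cite{Liu}.

\section{Stability of the suppressed state}\label{sec:stab}
We fix $\omega$ and define
\begin{equation}\label{D}
p=4\kappa^2=\frac{2\pi I}{\omega^2},\qquad \Phi=2\pi\delta-p,\qquad D=\cos\Phi+p\sin\Phi .
\end{equation}
At $G=G_n$, Eqs.~(\ref{kicks}) and~(\ref{Gn}) give $k_2=-k_1e^{-ip}+O(h)$.
In the variable $\zeta=T_2(B)/k_1$, the map $P$ fixes the origin exactly.
As $n\to\infty$ it converges, with all derivatives, to
\begin{equation}\label{limit}
\zeta\mapsto\zeta_1=(1+\zeta)e^{-ip(|1+\zeta|^2-1)}-1\mapsto\zeta_1e^{i(\Phi+p|\zeta_1|^2)} .
\end{equation}

Let $\zeta=x+iy$ and $S(x,y)=(x,y-px)$.
The first step in~(\ref{limit}) is the time-one flow of $-\frac p2(2x+x^2+y^2)^2$.
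Removing the shear generated by $-2px^2$, we write this step as $S\circ\Psi\circ S$.
Here $\Psi$ is the flow from $t=-1/2$ to $t=1/2$ of
$$
V(t)=-2p\,x\,r_t-\frac p2r_t^2,\qquad r_t=x^2+y_t^2,\qquad y_t=y-2pxt .
$$
With the bracket $\{f,g\}=\frac12(\partial_yf\,\partial_xg-\partial_xf\,\partial_yg)$, the map $\Psi$ agrees through third order with the time-one flow of the Magnus sum $\int V\,dt+\frac12\iint_{t>s}\{V(t),V(s)\}\,dt\,ds$.
Using $\{xr_t,xr_s\}=-6p(t-s)x^2(x^2-y_ty_s)$, we find its cubic and quartic parts,
\begin{eqnarray}
W_3&=&-2px\left[\left(1+\frac{p^2}{3}\right)x^2+y^2\right],\nonumber\\
W_4&=&-\left(\frac p2+\frac{7p^3}{3}+\frac{p^5}{2}\right)x^4+(p^3-p)x^2y^2-\frac p2y^4 .
\end{eqnarray}

We now conjugate the whole map~(\ref{limit}) by $S$.
The twist in the second step adds $\frac p2[x^2+(y-px)^2]^2$ to $W_4$.
The sum is $\widetilde W_4=4p^3(x^2y^2-x^4/3)$ plus terms odd in $y$.
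Through third order, the map is thus the time-one flow of $W_3+\widetilde W_4$ followed by the linear map
\begin{equation}
S\circ e^{i\Phi}\circ S=\begin{pmatrix}D&-\sin\Phi\\ (1-p^2)\sin\Phi-2p\cos\Phi&D\end{pmatrix}.
\end{equation}
The fixed point is hyperbolic for $|D|>1$.
It is elliptic for $|D|<1$, which means
\begin{equation}\label{window}
2\arctan p<(\Phi\bmod\pi)<\pi .
\end{equation}

In the elliptic case we put $c=\cot\Phi$ and $\varrho=(1-p^2-2pc)^{1/2}$, and introduce action-angle variables by $x=\sqrt{r/\varrho}\cos\theta$, $y=\sqrt{r\varrho}\sin\theta$.
The linear map is then a rotation by $\alpha$, with $\cos\alpha=D$ and $\sin\alpha=\varrho\sin\Phi$.
The angular mean of $\widetilde W_4$ is $c_4r^2$, and $W_3=r^{3/2}(c_1\cos\theta+c_3\cos3\theta)$, where
$$
c_1=-\frac{p(2-pc)}{\varrho^{3/2}},\qquad c_3=-\frac{p^2(2p+3c)}{3\varrho^{3/2}},\qquad c_4=\frac{p^3}{2}\left(1-\frac1{\varrho^2}\right).
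$$
The standard Birkhoff elimination of the cubic terms gives
\begin{equation}\label{birk}
N=c_4-\frac38\left(c_1^2\cot\frac\alpha2+3c_3^2\cot\frac{3\alpha}2\right),
\end{equation}
that is,
\begin{equation}\label{N}
N=-\frac{p^2}{8\varrho^2}\left\{4p^2(p+2c)+\frac{\sin\Phi}{1-D}\left[3(2-pc)^2+p^2(2p+3c)^2\,\frac{2D-1}{2D+1}\right]\right\}.
\end{equation}
The pole at $D=-1/2$ is never cancelled, because $2p+3c=0$ implies $D^2=p^2/(9+4p^2)<1/4$.
For each $p>0$, $N$ is therefore a nonzero rational function of $\cos\Phi$ and $\sin\Phi$, and has finitely many zeros modulo $2\pi$.

The conditions of (M1) are open, so they pass from the map~(\ref{limit}) to $P$ for large $n$.
By Eq.~(\ref{P}), a small change of $G$ changes the map only slightly, uniformly in $n$.
Equation~(\ref{approx}) bounds $B$ within each period.
We arrive at the following result.

\emph{If $|D|>1$, the suppressed state is unstable for all large $n$. If $|D|<1$, $D\neq0,-1/2$ and $N\ne0$, it is stable for all large $n$. In the latter case there are constants $d,M>0$, independent of $n$, such that}
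\begin{equation}\label{robust}
|G-G_n|<d,\quad w(0)<\frac dG\qquad\Longrightarrow\qquad w(z)<\frac MG\quad\text{for all }z\geq0 .
\end{equation}

A change of $\gamma_0$ by $\omega/(4I)$ shifts $\Phi$ by $\pi$ and leaves $p$ unchanged.
The window~(\ref{window}) is never empty.
Hence, for any $\omega$ and $q$, every interval of $\gamma_0$ of this length contains an open interval in which the suppression is stable for large $n$.

\section{Evolution of CW for all times under rapid modulations}\label{sec:rapid}
In this section $\epsilon\to0$ at fixed $\Delta\neq0$ and $\Lambda$.
For bounded $G$, the canonical substitution $b=\bar b\exp[-iG\sin\tau(1-2|\bar b|^2)]$, which is that of~\cite{AOY}, removes the large term of Eq.~(\ref{H}).
It gives $P=\mathrm{id}+2\pi\epsilon X_K+O(\epsilon^2)$, where $K$ is the averaged Hamiltonian.
With $b=\sqrt re^{i\theta}$,
\begin{equation}\label{K}
K=a(r)+m(r)\cos\theta,\qquad a=\Delta r+\frac\Lambda2r^2,\qquad m=\sqrt r\,(1-2r)J_0\big(G(1-2r)\big).
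\end{equation}

We first apply this to the branches~(\ref{Gn2}).
At $G=j_n$ we have $m=A_nr^{3/2}+O(r^{5/2})$, with $A_n=2j_nJ_1(j_n)$.
The map $P$ at $G=G_n$ fixes the origin and is close to the identity.
Through third order it is therefore the time-one flow of a Hamiltonian $2\pi\epsilon[K+O(\epsilon)]$.
This gives $\alpha=2\pi\epsilon\Delta+O(\epsilon^2)$ and $N=2\pi\epsilon[\Lambda/2-3A_n^2/(4\Delta)]+O(\epsilon^2)$.
By (M1), \emph{each branch $n\geq1$ with $2\Delta\Lambda\neq3A_n^2$ is stable for sufficiently large $\omega$.}

We now turn to amplitudes which are not tuned, and which may grow arbitrarily fast with $\omega$.
For large $G$ we use Eq.~(\ref{P}) with $\delta=\epsilon\Delta$ and $\nu=\epsilon\Lambda$.
Both $P$ and $P_\infty$ equal the identity at $\epsilon=0$, so the Schwarz lemma improves the error to $O(\epsilon h)$.
Expanding the two factors $T_2\circ L_{k_2}\circ T_{-2}$ and $T_{-2}\circ L_{k_1}\circ T_2$ in $\epsilon$, we get $P=\mathrm{id}+2\pi\epsilon[X_K+O(\epsilon+h)]$.
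Now $B=\sqrt re^{i\theta}$, and
\begin{equation}\label{Kinf}
K=a(r)+m(r)\cos\theta,\qquad a=\Delta r,\qquad m=\sqrt{2r/\pi}\,\cos(G-\pi/4-2r).
\end{equation}
In both cases $r$ changes by $O(\epsilon)$ within a period, since it is bounded, holomorphic in $\epsilon$, and constant for $\epsilon=0$.
We assume that
\begin{equation}\label{cond}
\Delta\,(\Delta+\Lambda/4)>0 .
\end{equation}
For the model of~\cite{AOY} this reads $(q-2\gamma_0I)(q-\gamma_0I)>0$, which for $\gamma_0=0$ is simply $q\neq0$.

To apply (M2), we show that the period is not constant on any annulus of closed orbits of $K$.
The function $K$ is analytic in the whole plane, including the unphysical region.
The simple zeros $r_k\to\infty$ of $m$ give invariant circles, so the flow exists for all times.
Suppose the period were equal to $T$ on an annulus.
Then the time-$T$ map would be the identity there and, by analyticity, everywhere.

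On the circle $r=r_k$ the angular velocity is $a_r+m_r\cos\theta$, with $m_r\neq0$.
It could have no zero, since a zero would produce a nonperiodic orbit.
Each circle would thus be a closed orbit, with squared frequency $\Omega_k^2=a_r^2-m_r^2>0$.
Its return map is increasing and has only periodic points, so it is the identity.
The nearby periods are continuous and divide $T$, so they all equal $2\pi/\Omega_k$.
By analyticity again, $2\pi/\Omega_k$ is a period of the whole flow, and hence $\Omega_k$ is independent of $k$.

For Eq.~(\ref{Kinf}) this is impossible, because $\Omega_k^2=\Delta^2-8r_k/\pi$.
For Eq.~(\ref{K}) we take $r_k=(1+j_k/G)/2$ and use $j_kJ_1^2(j_k)=2/\pi+O(j_k^{-2})$~\cite{Watson}, which gives
$$
\Omega_k^2=(\Delta+\Lambda r_k)^2-4r_kj_k^2J_1^2(j_k)
=\left(\Lambda^2-\frac{16G}{\pi}\right)r_k^2+\left(2\Delta\Lambda+\frac{8G}{\pi}\right)r_k+O(1).
$$
For $G>0$, both coefficients vanish only if $\Delta+\Lambda/4=0$, which is excluded by Eq.~(\ref{cond}).
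So orbits satisfying the condition of (M2) are dense among the closed orbits.

For $G\ge j_1$, let $j(G)$ be the largest zero of $J_0$ not exceeding $G$.
Consider any sequence of parameters with $\epsilon\to0$ and $G\geq j_1$.
After passing to a subsequence, there are two cases.
In the first, $G$ converges; we use Eq.~(\ref{K}) and put $r_b=\lim\,[1-j(G)/G]/2$.
In the second, $G\to\infty$ and converges modulo $2\pi$; we use Eq.~(\ref{Kinf}) and put $r_b=\lim\,[G-j(G)]/2$.
In either case $P=\mathrm{id}+2\pi\epsilon[X_K+o(1)]$ for the limiting $K$, and $m(r)/\sqrt r$ vanishes at $r_b$.

If $r_b>0$, then $K=a(r_b)\ne0$ on the circle $r=r_b$ by Eq.~(\ref{cond}), while $K=0$ at the origin.
A regular level between these two values contains a closed orbit which lies inside the circle and encloses the origin.
If $r_b=0$, then $K=\Delta r+O(r^{3/2})$, and arbitrarily small closed orbits enclose the origin.
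Near such an orbit, (M2) gives an invariant curve of $P$, whose interior is invariant.
Hence $\sup_zr\le r_b+o(1)$ for the solution with $b(0)=0$.
Since the sequence was arbitrary, we have proved the following.

\emph{Assume~(\ref{cond}). For every $\eta>0$ there is an $\omega_0$, independent of the amplitude, such that for all $\omega\ge\omega_0$ and all $G\ge j_1$ the solution of Eqs.~(\ref{model}) with $v(0)=0$ satisfies}
\begin{equation}\label{barrier}
\frac{2|v(z)|^2}{I}\le\frac{G-j(G)+\eta}{G}<\frac{\pi+\eta}{G}\qquad\text{for all }z\geq0 .
\end{equation}

The last inequality holds because consecutive zeros of $J_0$ are less than $\pi$ apart~\cite{Watson}.
Thus the barrier $J_0(G\rho^2)=0$ of the averaged theory confines the exact solution permanently, up to the margin $\eta$.

\section{Dynamics at phase matching}\label{sec:pm}
It remains to examine the point $\Delta=\Lambda=0$, which is $q=\gamma_0=0$ in the model of~\cite{AOY}.
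We work near the first Bessel zero, $G=j_1+g\epsilon^2$ with bounded $g$, and write $A=A_1$.
At $G=j_1$ the averaged theory predicts that a purely atomic condensate stays purely atomic.

Let $\sigma=\xi+i\upsilon$ be the periodic function with zero mean for which $\sigma'=\frac i2[E-J_0(G)]$.
We put $b=\epsilon Z/E$ and $Z=Y+\sigma$.
Then Eq.~(\ref{b}) becomes exactly $Y'=\epsilon^2X_{\mathcal H}$, with
$$
\mathcal H=\epsilon^{-2}J_0(G)\,\mathrm{Re}\,Y+G\cos\tau\,|Z|^4-2|Z|^2\,\mathrm{Re}(Z/E).
$$
Hence $P=\mathrm{id}+2\pi\epsilon^2X_{\mathcal K}+O(\epsilon^4)$ in the variable $Y$, where $\mathcal K$ is the limit of the period average $\langle\mathcal H\rangle$ as $\epsilon\to0$.

We write $Y=Y_1+iY_2$.
The symmetries $\sigma(-\tau)=\sigma^*(\tau)$ and $\sigma(\tau+\pi)=-\sigma^*(\tau)$ make $\mathcal K$ odd in $Y_1$ and even in $Y_2$.
At $G=j_1$ we have $\langle\sigma\cos\tau\rangle=J_1(j_1)/2$ and $\mathrm{Re}(\sigma/E)=2(\xi\upsilon'-\upsilon\xi')$.
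After an integration by parts we obtain
\begin{equation}\label{calK}
\mathcal K=\left[A|Y|^2+\ell-gJ_1(j_1)\right]Y_1,\qquad
\ell=4j_1\langle\xi|\sigma|^2\cos\tau\rangle-8\langle\xi^2\cos(j_1\sin\tau)\rangle .
\end{equation}
Since $j_1<\pi$, the derivative $\xi'=-\frac12\sin(j_1\sin\tau)$ is negative on $(0,\pi)$.
Therefore $\xi\cos\tau\ge0$ and $|\xi|\le\xi_0$, where $\xi_0=\xi(0)=\frac\pi4\mathbf H_0(j_1)>0$.
The purely atomic state corresponds to $Y=-\xi_0$.

Consider first the exact amplitude $G_1$ of Eq.~(\ref{Gn2}).
It is even in $\epsilon$, because the equation for $Y$ contains only $\epsilon^2$.
The point $-\xi_0$ must be a critical point of $\mathcal K$, so
\begin{equation}\label{G1}
G_1=j_1+\frac{3A\xi_0^2+\ell}{J_1(j_1)}\,\frac{I}{\omega^2}+O(\omega^{-4}).
\end{equation}
With $Y=-\xi_0+x+iy$, we then have $\mathcal K=\mathrm{const}-A\xi_0(3x^2+y^2)+Ax(x^2+y^2)$.
The quadratic part is definite, the cubic part is nonzero, and there is no quartic part.
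Thus $\alpha$ is small and nonzero, and to leading order $N=-3(c_1^2+c_3^2)/(4\alpha)\neq0$, in the notation of Eq.~(\ref{birk}).
By (M1) the suppressed state is stable.

Now let $G=j_1$ exactly.
We need the inequality $A\xi_0^2+\ell>0$.
The first term of $\ell$ is nonnegative.
In the second we may replace $\xi^2$ by $\xi^2-\xi_0^2/2$, because $J_0(j_1)=0$.
The Cauchy-Schwarz inequality then gives
\begin{equation}\label{ineq}
-\ell\le4\xi_0^2\left[\frac{1+J_0(2j_1)}{2}\right]^{1/2}<2.48\,\xi_0^2<A\xi_0^2 ,
\end{equation}
where we used the tabulated values $j_1=2.4048$, $J_1(j_1)=0.5191$ and $J_0(2j_1)=-0.2375$.
We follow the solution with $b(0)=0$ through three stages.

In the first stage $Y$ is bounded.
By Eq.~(\ref{ineq}), $\mathcal K$ is a negative constant on its orbit through $-\xi_0$, so $Y_1$ stays negative.
In the slow time $s=\epsilon^2\tau$,
$$
\frac{dY_2}{ds}=AY_1^2+\frac{\mathcal K}{2Y_1},
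$$
which is bounded below by a positive constant.
Conservation of $\mathcal K$ keeps $Y_1$ bounded while $Y_2$ is bounded.
Thus $Y_2$ exceeds any given $M$ at a finite $s$.
The iterates of $P$ follow this orbit with an error $O(\epsilon^2)$.
After $O(\epsilon^{-2})$ periods we therefore have $\mathrm{Im}\,b\ge M\epsilon$ and $b=O(\epsilon)$.

In the second stage we write $b=x+iy$ and use Eq.~(\ref{K}), which becomes $K=xf(w)$ with $f=(1-2w)J_0(j_1(1-2w))=Aw+O(w^2)$.
The map $P$ is analytic in $b,b^*,\epsilon$, and the equation for $Y$ shows that $P(0)=O(\epsilon^3)$. Hence
$$
P(b)=b+2\pi\epsilon X_K(b)+O(\epsilon^2|b|+\epsilon^3),\qquad \mathrm{Im}\,X_K=\frac f2+x^2\frac{df}{dw}.
$$
Fix a small $b_0>0$ and a large $M$.
For $M\epsilon\le|b|\le b_0$, the coordinate $y$ grows by at least $\epsilon A|b|^2$ in each period.
Then $1/y$ decreases by at least a constant times $\epsilon$ per period, so $|b|$ passes $b_0$ within $O(\epsilon^{-2})$ periods.
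In each of these periods $K$ changes by $O(\epsilon^2|b|^3)$, which is $O(\epsilon)$ times the increment of $y$.
At the end of this stage $K=O(\epsilon)$, and thus $b=ib_0+O(\epsilon)$.

In the third stage the iterates follow, for $O(\epsilon^{-1})$ periods, the orbit of $K$ on the invariant axis $x=0$, where $y'=\epsilon f(y^2)/2$.
Because $j_1$ is the first zero, $f>0$ for $0<w<1/2$, and this orbit tends to the purely molecular state $w=1/2$.
The three stages together last a time $z=O(\epsilon^{-2}/\omega)=O(\omega/I)$.
We conclude the following.

\emph{Let $\Delta=\Lambda=0$, $v(0)=0$ and $\eta>0$, and let $\omega$ be sufficiently large. At $G=j_1$ the molecular fraction exceeds $1-\eta$ at a time $z=O(\omega/I)$. At the amplitude~(\ref{G1}), which differs from $j_1$ by $O(\omega^{-2})$, the suppression is exact and stable, and the molecular fraction is $O(I/\omega^2)$ for all times.}

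This is consistent with the accuracy of the averaged equations found in~\cite{AOY}, which concerns bounded time intervals.

\section{Conclusion}\label{sec:concl}
We have studied the suppression of association, or of second-harmonic generation, in the unaveraged equations with a modulated Kerr nonlinearity.
Rapid modulation is not required.
At every frequency the amplitudes~(\ref{Gn}) return the condensate exactly to the atomic state after each period, with the residual molecular fraction~(\ref{residual}).
Stability is governed by Eqs.~(\ref{window}) and~(\ref{N}), and can always be obtained through the mean scattering length.
For rapid modulations that satisfy Eq.~(\ref{cond}), the Bessel barrier holds for all times and uniformly in the amplitude.
At phase matching, the first Bessel zero must be replaced by Eq.~(\ref{G1}), since it otherwise leads to almost complete association.

The results concern uniform, lossless mean fields.
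Stability against spatial perturbations and quantum fluctuations has not been addressed, and the thresholds $n_0$ and $\omega_0$ have been shown to exist but have not been evaluated.

\begin{thebibliography}{99}
\bibitem{Grossmann} F. Grossmann, T. Dittrich, P. Jung, and P. H\"anggi, Phys. Rev. Lett. \textbf{67}, 516 (1991).
\bibitem{Kayanuma} Y. Kayanuma, Phys. Rev. A \textbf{50}, 843 (1994).
\bibitem{Ivakhnenko} O. V. Ivakhnenko, S. N. Shevchenko, and F. Nori, Phys. Rep. \textbf{995}, 1 (2023).
\bibitem{Luo} X. Luo, Q. Xie, and B. Wu, Phys. Rev. A \textbf{76}, 051802(R) (2007); arXiv:0705.1627.
\bibitem{Gong} J. Gong, L. Morales-Molina, and P. H\"anggi, Phys. Rev. Lett. \textbf{103}, 133002 (2009); arXiv:0909.0072.
\bibitem{Li} S.-C. Li, L.-B. Fu, and J. Liu, Phys. Rev. A \textbf{98}, 013601 (2018).
\bibitem{AOY} F. Kh. Abdullaev, M. \"Ogren, and J. S. Yuldashev, Phys. Rev. E \textbf{104}, 024222 (2021); arXiv:2105.10181.
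\bibitem{AYO} F. Kh. Abdullaev, J. S. Yuldashev, and M. \"Ogren, \textit{Management of solitons in medium with competing cubic and quadratic nonlinearities}, arXiv:2212.04168.
\bibitem{Liu} Y. Liu, T. Wang, Z. Wang, W. Chen, Z. Zhang, and J. Hu, \textit{Fractal geometries of matter-wave interference in driven atomic collisions}, arXiv:2612.40307.
\bibitem{Lamb} J. S. W. Lamb and J. A. G. Roberts, Physica D \textbf{112}, 1 (1998).
\bibitem{Moser} J. Moser, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II \textbf{1962}, 1 (1962); C. L. Siegel and J. K. Moser, \textit{Lectures on Celestial Mechanics} (Springer, Berlin, 1971), Secs.~32--34.
\bibitem{Stein} E. M. Stein, \textit{Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII.
\bibitem{Ikeda} K. Ikeda, Opt. Commun. \textbf{30}, 257 (1979).
\bibitem{Watson} G. N. Watson, \textit{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, Cambridge, 1944).
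\end{thebibliography}

\end{document}
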